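\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\pex}{\mathbb{P}^x}
\newcommand{\eex}{\mathbb{E}^x}
\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

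\title[The essential spectrum of bounded minimal submanifolds]
{On the essential spectrum of bounded minimal submanifolds and a
Faber--Krahn type inequality for truncated Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a bounded $m$-dimensional submanifold with bounded mean
curvature has discrete spectrum if its limit set has zero
$m$-dimensional Hausdorff measure. This follows from a Faber--Krahn
type inequality for truncated Laplacians, conjectured by Bessa, Jorge
and Mari, which we prove with a constant independent of the
codimension. The method also covers purely unrectifiable limit sets of
$\sigma$-finite measure. A complete minimal disc in $\RR^3$ shows that
zero measure cannot be replaced by finite measure.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\varphi:M\to\RR^n$ be a minimal immersion of an $m$-dimensional
manifold with bounded image, and let $\Ell$ be the non-negative
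Laplacian of $M$. The \textit{limit set} $\lim\varphi$ consists of the
limits of $\varphi(x_j)$ along sequences $(x_j)$ that leave every
compact subset of $M$. Our aim is the inequality
\begin{equation}\label{intro-ess}
\inf\sigma_{ess}(\Ell)\ge \frac{m^2}{64}
\left(\frac{\omega_m}{\calH^m(\lim\varphi)}\right)^{2/m}.
\end{equation}
Here $\calH^m$ is Hausdorff measure and $\omega_m$ is the volume of
the unit ball of $\RR^m$. In particular, the spectrum is discrete when
$\calH^m(\lim\varphi)=0$.

The subject began in 1996, when Nadirashvili \cite{Nad} constructed a
complete minimal disc inside a ball of $\RR^3$. Yau \cite{Yau} asked
whether such surfaces have discrete spectrum. Bessa, Jorge and
Montenegro \cite{BJMo} showed that they do if the immersion into the
ball is proper. Some hypothesis is needed, since an infinite normal
covering always has essential spectrum.

Bessa, Jorge and Mari \cite{BJM1} then found that the size of the limit
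set is relevant. For immersions into a strictly convex domain $\Omega$
they proved discreteness if $\lim\varphi\cap\Omega$ is a null set for
the Hausdorff measure with gauge $t^2|\log t|$ when $m=2$, and with
gauge $t^2$ when $m\ge3$. They asked whether the gauge $t^m$ suffices.

In \cite{BJM2} the same authors related this question to the principal
eigenvalue $\mu(E)$, on a compact set $E\subset\RR^n$, of the operator
$\calP_m(D^2u)-h|\nabla u|$. The \textit{truncated Laplacian}
$\calP_m(D^2u)$ is the sum of the $m$ smallest eigenvalues of the
Hessian. They conjectured that
\begin{equation}\label{intro-conj}
\mu(E)\ge C\,\calH^m(E)^{-2/m},
\end{equation}
in analogy with a bound of Berestycki, Nirenberg and Varadhan
\cite{BNV} for uniformly elliptic operators. They obtained estimates
in terms of the two gauges above, for $h$ small compared with the
inverse diameter. As far as we know these are the best results to
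date. For $m\ge 3$ they say nothing about sets whose dimension lies
strictly between $2$ and $m$.

We prove the conjecture (Corollary \ref{cor-conj}) and answer the
question affirmatively (Theorem \ref{thm-main}). Discreteness holds for
any bound on the mean curvature. Moreover, the proof uses only the
volumes of the $m$-dimensional projections of the limit set. It
therefore applies to purely unrectifiable sets of $\sigma$-finite
measure, and to some sets of dimension larger than $m$.

The spectral part of the argument follows Lenz and Stollmann
\cite{LS}. Their idea is to bound the effect of a Dirichlet condition
on a set $B$ by the probability of hitting $B$. Where this probability
is small, the two semigroups are close in norm, and the remaining
region has finite measure and contributes a compact operator. We use
this to discard the part of $M$ lying over points near which the
immersion has finite volume (Section \ref{sec-dec}). The outcome is a
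Persson type estimate in terms of $\mu$, valid on every $L^p$ (Section
\ref{sec-persson}). The main new step is the estimate of $\mu$ in
Section \ref{sec-fk}: we solve a Monge--Amp\`ere equation on each
projection of $E$ and average the solutions. Section \ref{sec-appl}
contains the criteria for discreteness and the examples showing that
\eqref{intro-ess} is optimal up to an absolute factor. We do not
determine the best constant.

\section{Preliminaries on submanifolds and truncated Laplacians}
\label{sec-prelim}

Fix integers $1\le m\le n$ and a number $h\ge0$. We write $|A|$ for the
outer Lebesgue measure of $A\subset\RR^m$ and normalize $\calH^m$ to
agree with it on $\RR^m$. We use $1/0=\infty$ and $1/\infty=0$.

For a symmetric $n\times n$ matrix $A$ and an $m$-dimensional subspace
$S\subset\RR^n$, let $\tr_SA$ be the trace of the quadratic form of $A$
restricted to $S$. Then $\calP_m(A)=\min_S\tr_SA$. For $u$ of class
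$C^2$ put
$$
\calF[u]:=\calP_m(D^2u)-h|\nabla u|.
$$
This operator is superadditive, positively homogeneous and monotone in
the Hessian. Hence
\begin{equation}\label{chain}
\calF[\theta(u_1,\dots,u_N)]\ge\sum_j
\partial_j\theta(u_1,\dots,u_N)\,\calF[u_j]
\end{equation}
if $\theta\in C^2(\RR^N)$ is convex and non-decreasing in each variable.

For compact $E\subset\RR^n$ we define $\mu(E)$ as the supremum of all
$\lambda\in\RR$ for which there is $w\in C^2(\RR^n)$ with
\begin{equation}\label{super}
w>0\quad\mbox{and}\quad\calF[-w]\ge\lambda w
\end{equation}
on $E$. The choice $w=1$ gives $\mu(E)\ge0$. If $\lambda<\mu(E)$, then
by continuity some $w$ satisfies \eqref{super} on the closure of a
bounded open neighborhood of $E$. In \cite{BJM2} the inequality is
understood in the viscosity sense on neighborhoods of $E$. This admits
more competitors, so our lower bounds hold for that definition too.

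\medskip

Whenever a manifold $M$ appears, it is connected, without boundary and
of dimension $m\ge2$, and $\varphi:M\to\RR^n$ is a smooth isometric
immersion with bounded image. We assume that the mean curvature vector
$\mathbf H=\Delta\varphi$ satisfies $|\mathbf H|\le h$. Completeness is
not required. For $u\in C^2(\RR^n)$ the chain rule gives
\begin{equation}\label{laplace}
\Delta(u\circ\varphi)=\tr_{d\varphi(TM)}D^2u+\langle\nabla u,\mathbf
H\rangle\ge\calF[u]\circ\varphi .
\end{equation}

Let $\Ell$ be the Friedrichs extension of $-\Delta$ on $C_c^\infty(M)$
and $P_t:=e^{-t\Ell}$. Let $(X_t)$ be the associated diffusion and
$\zeta$ its lifetime. The exit times $\tau_k$ from an exhaustion of $M$
by relatively compact open sets increase to $\zeta$. For open $O\subset
M$ let $\Ell_O$ be the Dirichlet Laplacian of $O$ and $P_t^O$ its
semigroup, extended by zero. With $B=M\setminus O$ and
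$\sigma_B=\inf\{t\ge0: X_t\in B\}$ we have, see \cite[Chapter 4]{FOT},
\begin{equation}\label{FK}
P_tf(x)=\eex[f(X_t);\,t<\zeta],\qquad
P^O_tf(x)=\eex[f(X_t);\,t<\zeta\wedge\sigma_B].
\end{equation}
Both semigroups are symmetric and contractive on $L^p(M)$ for $1\le
p\le\infty$.

The Michael--Simon inequality \cite{MS} gives $\|f\|_{m/(m-1)}\le
C(\|\nabla f\|_1+h\|f\|_1)$ for $f\in C_c^\infty(M)$. Applying it to
$f^2$ and using H\"older's inequality, we get the Nash inequality
$$
\|f\|_2^{1+2/m}\le C(\|\nabla f\|_2+h\|f\|_2)\,\|f\|_1^{2/m}.
$$
Thus $P_t$ has a kernel bounded by a constant $C_t$ and maps $L^2$
boundedly to $L^\infty$, see \cite[Section 2.4]{Dav}. The kernel of
$P_t^O$ is dominated by that of $P_t$. If $\vol(A)<\infty$, then
$\One_AP_t$ and $\One_AP_t^O$ therefore have squared Hilbert--Schmidt
norm at most $C_t\vol(A)$. In the terminology of \cite{LS}, $\Ell$ is
spatially locally compact.

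Finally, $\|T\|_{ess}$ denotes the distance of a bounded operator $T$
from the compact operators, and
$r_{ess}(T)=\lim_k\|T^k\|_{ess}^{1/k}$. On $L^2(M)$ we have
$r_{ess}(P_t)=\exp(-t\inf\sigma_{ess}(\Ell))$. The spectrum is
\textit{discrete} if $\sigma_{ess}(\Ell)=\emptyset$.

\section{A decomposition principle for bounded immersions}
\label{sec-dec}

This section locates the essential spectrum over a compact subset of
$\RR^n$. The name of this set is borrowed from White \cite{Whi}.

\begin{definition}
The \emph{blow-up set} $Z$ of $\varphi$ consists of all $y\in\RR^n$
such that $\vol(\varphi^{-1}(V))=\infty$ for every open neighborhood
$V$ of $y$.
\end{definition}

The set $Z$ is compact and contained in $\lim\varphi$. The preimage of
a compact set disjoint from $Z$ has finite volume, but it need not be
compact or of finite capacity.

\begin{theorem}[Decomposition principle]\label{thm-dec}
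Let $U\supset Z$ be open, $O:=\varphi^{-1}(U)$ and $t>0$. Then
$P_t-P_t^O$ is compact on $L^p(M)$ for $1<p<\infty$, and
$P_1(P_t-P_t^O)$ is compact on $L^\infty(M)$. In particular,
$$\sigma_{ess}(\Ell)=\sigma_{ess}(\Ell_O).$$
\end{theorem}

In \cite{LS} the hitting probability is controlled by an equilibrium
potential. The next proposition takes over that role.

\begin{proposition}\label{prop-hit}
In the situation of the theorem put $B:=M\setminus O$ and
$q_t(x):=\pex\{\sigma_B\le t\}$. Then $q_t\in L^1(M)$.
\end{proposition}

\begin{proof}
Choose a non-negative $\chi\in C_c^\infty(\RR^n\setminus Z)$ which
equals $1$ on the compact set $\overline{\varphi(M)}\setminus U$, and
let $g:=\chi\circ\varphi$. By the identity in \eqref{laplace}, $g$ and
$\Delta g$ are bounded. They vanish outside a set of finite volume, so
they are integrable. Since $g=1$ on the closed set $B$, Dynkin's
formula gives
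$$
\pex\{\sigma_B\le t\wedge\tau_k\}\le
\eex\big[g(X_{\sigma_B\wedge t\wedge\tau_k})\big]
\le g(x)+\int_0^tP_s|\Delta g|(x)\,ds .
$$
Letting $k\to\infty$ and integrating, we find $\|q_t\|_1\le
\|g\|_1+t\|\Delta g\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dec}]
Write $T:=P_t-P_t^O$. By \eqref{FK},
$$Tf(x)=\eex[f(X_t);\,\sigma_B\le t<\zeta].$$
For $\varepsilon>0$ the set $A:=\{q_t>\varepsilon\}$ has finite volume
by the proposition.

\medskip

1st Step: $1<p<\infty$.

\smallskip

For $p=2$ this is the argument of \cite[Section 2]{LS}. The
Cauchy--Schwarz inequality gives $|Tf|^2\le q_t\,P_t(|f|^2)$.
Integration over $M\setminus A$ yields
$$\|T-\One_AT\|_{2\to2}\le\varepsilon^{1/2}.$$
As $\One_AT$ is Hilbert--Schmidt, $T$ is compact on $L^2$. Weyl's
theorem and spectral mapping give the equality of essential spectra.
Since $T$ is bounded on $L^1$ and $L^\infty$, it is compact on $L^p$
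for $1<p<\infty$ by interpolation \cite[Theorem 1.6.1]{Dav}.

\medskip

2nd Step: $p=\infty$.

\smallskip

From $|Tf|\le q_t\|f\|_\infty$ we get
$\|P_1T-P_1\One_AT\|_{\infty\to\infty}\le\varepsilon$. The operator
$P_1\One_A$ is the composition of $\One_A:L^\infty\to L^2$, of
$P_{1/2}\One_A:L^2\to L^2$ and of $P_{1/2}:L^2\to L^\infty$. These are
bounded and the middle one is compact. Hence $P_1T$ is a norm limit of
compact operators.
\end{proof}

\section{A Persson type estimate}\label{sec-persson}

After Theorem \ref{thm-dec}, it remains to see how long the diffusion
can survive over a neighborhood of $Z$. This is what $\mu(Z)$ controls.

\begin{theorem}\label{thm-persson}
For $1\le p\le\infty$ and $s>0$ we have $r_{ess}(P_s)\le e^{-s\mu(Z)}$
on $L^p(M)$. In particular,
$$\inf\sigma_{ess}(\Ell)\ge\mu(Z).$$
\end{theorem}

\begin{proof}
Let $\lambda<\mu(Z)$. Choose a bounded open $U\supset Z$ and a function
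$w$ satisfying \eqref{super} on $\overline U$. Put $O:=\varphi^{-1}(U)$,
$B:=M\setminus O$ and $f:=w\circ\varphi$. By \eqref{laplace} we have
$\Delta f\le-\lambda f$ on $O$. For $x\in O$, the process $e^{\lambda
t}f(X_t)$ stopped at $\sigma_B\wedge\tau_k$ is thus a non-negative
supermartingale. Letting $k\to\infty$ we obtain
$$
\pex\{t<\zeta\wedge\sigma_B\}\le Ce^{-\lambda t},
$$
where $C$ depends only on the bounds of $w$ on $\overline U$. By
\eqref{FK}, symmetry and interpolation, $\|P_t^O\|_{p\to p}\le
Ce^{-\lambda t}$ for all $p$.

For $p>1$ the operator $P_{1+t}-P_1P_t^O$ is compact by Theorem
\ref{thm-dec}. On $L^1$ the operator $P_{1+t}-P_t^OP_1$ is compact,
because its adjoint on $L^\infty$ is. In all cases
$\|P_{1+t}\|_{ess}\le Ce^{-\lambda t}$ for every $t>0$, whence
$r_{ess}(P_s)\le e^{-\lambda s}$.
\end{proof}

\begin{remark}
For $p=2$ and with $\lim\varphi$ in place of $Z$, this reduction goes
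back to \cite{BJM1,BJM2}. There it suffices to remove compact sets and
to use the classical formula of Persson \cite{Per}. Hitting
probabilities give the smaller set $Z$ and the other values of $p$.
\end{remark}

\section{A Faber--Krahn type inequality for truncated Laplacians}
\label{sec-fk}

No manifold occurs in this section, and $m=1$ is allowed. We need one
notion to measure the size of a set and another to discard convex
parts of its boundary.

\begin{definition}
For compact $K\subset\RR^n$ let $\varrho(K)$ be the infimum of
$\|\nabla u\|_\infty$ over all convex $u\in C^\infty(\RR^n)$ with
$\calP_m(D^2u)\ge m$ on $K$. For arbitrary $Y\subset\RR^n$ let
$\varrho(Y)$ be the supremum of $\varrho(K)$ over compact $K\subset Y$.
\end{definition}

Modifying $|x-x_0|^2/2$ outside a ball shows that $\varrho(Y)\le R$ if
$Y$ lies in a closed ball of radius $R$.

\begin{definition}
A point $y$ of a closed set $E\subset\RR^n$ is a \emph{barrier point}
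of $E$ if there is a $C^2$ function $b$ near $y$ such that $b|_E$ has a
local maximum at $y$ and $\calF[b](y)>0$.
\end{definition}

For $A\subset\RR^m$ put $r(A):=(|A|/\omega_m)^{1/m}$. We denote the
$\binom nm$ coordinate projections $\RR^n\to\RR^m$ by $\pi_I$. A set is
\textit{purely $m$-unrectifiable} if it meets every Lipschitz image of
$\RR^m$ in an $\calH^m$-null set.

\begin{theorem}\label{thm-fk}
Let $Y\subset\RR^n$ be arbitrary and let $E\subset\RR^n$ be compact.
\begin{enumerate}
\item If $N$ is purely $m$-unrectifiable and of $\sigma$-finite
$\calH^m$-measure (possibly empty), then
$$\varrho(Y\cup N)\le4\left(\calH^m(Y)/\omega_m\right)^{1/m}.$$
\item We have $\varrho(Y)\le\sum_Ir(\pi_IY)$.
\item If $F\subset E$ is a closed set of barrier points of $E$
(possibly empty), then
$$\mu(E)\ge\frac14\left(\frac m{\varrho(E\setminus F)}-h\right)_+^2 .$$
\end{enumerate}
\end{theorem}

The conjecture \eqref{intro-conj} is a direct consequence.

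\begin{corollary}\label{cor-conj}
Let $E$ be a compact subset of a closed ball of radius $R$, where
$hR<m$. Then
$$
\mu(E)\ge\frac{(m-hR)^2}{64}
\left(\frac{\omega_m}{\calH^m(E)}\right)^{2/m}.
$$
\end{corollary}

\begin{proof}
Since $\varrho(E)\le R$, we have $m/\varrho(E)-h\ge(m-hR)/\varrho(E)$.
Now use (3) and (1).
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] For $m<n$ the condition $hR<m$ is needed. Indeed, if $E$ is
a round $m$-sphere of radius $m/h$, then \eqref{laplace} at a minimum
point of $w|_E$ shows that $\mu(E)=0$.
\item[(b)] If $E$ is a flat unit $m$-ball, then $\mu(E)$ is at most its
first Dirichlet eigenvalue, again by \eqref{laplace}. The test
function $1-|x|^2$ bounds this eigenvalue by $m(m+4)/2$. For $h=0$ the
constant $m^2/64$ is thus optimal up to an absolute factor.
\item[(c)] Monge--Amp\`ere barriers are classical in Krylov's estimates
for occupation times \cite{Kry}. Transport maps were combined with
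projections by Castillon \cite{Cas} to prove Sobolev inequalities on
submanifolds, and coordinate projections are used by Sibony \cite{Sib}
to treat small sets in pluripotential theory. What matters below is
that we transport the projection as a set, so that the number of
sheets above it plays no role.
\end{itemize}
\end{remark}

We prepare the proof of the theorem with three auxiliary results. The
first concerns a single projection.

\begin{lemma}\label{lem-MA}
Let $A\subset\RR^m$ be compact and $r>r(A)$. Then there is a convex
$v\in C^\infty(\RR^m)$ with $|\nabla v|\le r$ everywhere and $\det
D^2v\ge1$ on $A$.
\end{lemma}

\begin{proof}
Choose a non-empty bounded open $V\supset A$ with $|V|\le\omega_mr^m$.
We use the theorems of Brenier and McCann \cite[Theorems 2.12 and
4.8]{Vil}. They provide a convex function $v_0$, finite on $V$, whose
gradient pushes the uniform distribution on $V$ to the uniform
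distribution on the ball $\{|\xi|\le r\}$, and whose Alexandrov Hessian
has determinant $\omega_mr^m/|V|\ge1$ almost everywhere on $V$.

Let $v_1$ be the supremum of the tangent affine functions of $v_0$ at
those points of $V$ where the gradient exists and has norm at most $r$.
Then $v_1$ is convex and $r$-Lipschitz on $\RR^m$, and $v_1=v_0$ on
$V$. Put $v:=v_1*\eta$, where $\eta\ge0$ is a mollifier supported in a
ball of radius less than $\dist(A,\RR^m\setminus V)$. The
distributional Hessian of $v_1$ is a non-negative matrix valued measure
whose absolutely continuous part is the Alexandrov Hessian. So
$$
D^2v(x)\ge\int\eta(x-y)D^2v_0(y)\,dy\qquad(x\in A).
$$
As $\det^{1/m}$ is monotone and concave on non-negative matrices,
Jensen's inequality gives the claim.
\end{proof}

Let $G$ be an $m\times n$ matrix and $S\subset\RR^n$ an $m$-dimensional
subspace. Put $J(G,S):=|\det(GV)|$, where the columns of $V$ form an
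orthonormal basis of $S$. If $v$ is smooth and convex, the inequality
of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\tr_SD^2(v\circ G)(x)\ge m\,J(G,S)^{2/m}\big(\det D^2v(Gx)\big)^{1/m}.
\end{equation}
The right side vanishes for some $S$, and we remove this degeneracy by
averaging. Let $\gamma$ be the law of a matrix $G$ with independent
standard Gaussian entries. By rotation invariance,
$$a_m:=\int J(G,S)^{2/m}\,d\gamma(G)$$
depends neither on $S$ nor on $n$.

\begin{proposition}\label{prop-average}
For every compact $K\subset\RR^n$,
$$
\varrho(K)\le\frac{\sqrt m}{a_m}
\left(\int r(GK)^2\,d\gamma(G)\right)^{1/2}.
$$
\end{proposition}

\begin{proof}
Let $A_j(G)$ be the union of the closed dyadic cubes of side $2^{-j}$
which meet $GK$. These sets decrease to $GK$ as $j\to\infty$. Fix $j$
and $L>0$. On $\{\|G\|\le L\}$ the map $A_j$ takes finitely many
values, each on a Borel set. For each value $A$ choose a function as in
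Lemma \ref{lem-MA} with $r=r(A)+1/j$, and write $v_G$ for the function
belonging to $A_j(G)$. Then
$$
u(x):=\int_{\|G\|\le L}v_G(Gx)\,d\gamma(G)
$$
is smooth and convex. By \eqref{amgm}, for $x\in K$ and every $S$,
$$
\tr_SD^2u(x)\ge m\,a_{m,L},\qquad
a_{m,L}:=\int_{\|G\|\le L}J(G,S)^{2/m}\,d\gamma(G),
$$
and $a_{m,L}$ does not depend on $S$. For a unit vector $e$ we have
$\int|Ge|^2d\gamma=m$. Hence the Cauchy--Schwarz inequality gives
$$
|\partial_eu|\le\sqrt m\left(\int_{\|G\|\le L}
\big(r(A_j(G))+1/j\big)^2d\gamma(G)\right)^{1/2}.
$$
The function $u/a_{m,L}$ is admissible in the definition of
$\varrho(K)$. Let first $j\to\infty$, using dominated convergence, and
then $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem-barrier}
Let $F$ be a closed set of barrier points of the compact set $E$, and
let $\varepsilon,a>0$. Then there is $\psi\in C^2(\RR^n)$ with
$0\le\psi<\varepsilon$ and $\calF[\psi]\ge0$ on $E$, and with
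$\calF[\psi]>a$ on $F$.
\end{lemma}

\begin{proof}
If $F$ is empty take $\psi=0$. Otherwise put $a':=6a/\varepsilon$. Let
$y\in F$ and let $b$ be a barrier at $y$. After subtracting
$b(y)+\delta|x-y|^2$ with small $\delta>0$ and interpolating to $-1$
with a cut-off function, we may assume that $b\in C^2(\RR^n)$, $b(y)=0$
and $b<0$ on $E\setminus\{y\}$. For large $L$ we then have
$L\calF[b]\ge a'$ on $E\cap\{b\ge-1/L\}$. By \eqref{chain}, the
function $g:=(1+Lb)_+^3$ satisfies
$$
g(y)=1,\qquad 0\le g\le1\ \mbox{ and }\ \calF[g]\ge a'g\ \mbox{ on }E .
$$
Choose finitely many such functions $g_j$ with $\max_jg_j>1/2$ on $F$,
and let $\psi_k:=k^{-1}\log\sum_je^{kg_j}$. For large $k$ we have
$0\le\psi_k\le2$ on $E$. Again by \eqref{chain},
$$
\calF[\psi_k]\ge a'\,\frac{\sum_jg_je^{kg_j}}{\sum_je^{kg_j}}\ge0
\quad\mbox{on }E .
$$
The quotient converges uniformly to $\max_jg_j$. So
$\psi:=\varepsilon\psi_k/3$ works for large $k$.
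\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fk}]
1st Step: Proof of (1).

\smallskip

We may assume $\calH^m(Y)<\infty$. A compact $K\subset Y\cup N$ then
has $\sigma$-finite measure. It splits into an $m$-rectifiable Borel
set $K_r$ and a purely $m$-unrectifiable Borel set $K_u$, see
\cite[Theorem 15.6]{Mat}. Since $\calH^m(K_r\cap N)=0$, we have
$\calH^m(K_r)\le\calH^m(Y)$.

By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Mat}, a purely
$m$-unrectifiable Borel set of finite measure has a null projection
onto almost every $m$-plane. Now $G$ factors through the projection
onto $(\ker G)^\perp$, which is a uniformly distributed $m$-plane.
Hence $|GK_u|=0$ almost surely, and the area formula gives
$$
|GK|\le\int_{K_r}J(G,T_xK_r)\,d\calH^m(x)\quad\mbox{for
$\gamma$-almost every }G .
$$
By Gram--Schmidt orthogonalization, $J(G,S)^2$ is distributed as a
product $\chi_1^2\cdots\chi_m^2$ of independent chi-square variables
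with $1,\dots,m$ degrees of freedom. Its mean is $m!$. Minkowski's
integral inequality yields $\int|GK|^2d\gamma\le m!\,\calH^m(Y)^2$.
Jensen's inequality and Proposition \ref{prop-average} now give
$$
\varrho(K)\le c_m\left(\calH^m(Y)/\omega_m\right)^{1/m},\qquad
c_m:=\sqrt m\,(m!)^{1/(2m)}/a_m .
$$

It remains to check that $c_m\le4$. We have $a_1=1$ and
$a_2=\sqrt{2/\pi}\sqrt{\pi/2}=1$, so $c_1=1$ and $c_2=2^{3/4}$. The
mean of $\log\chi_k^2$ is $\log2+(\Gamma'/\Gamma)(k/2)$. For $k=1$ this
is $-1.27\ldots>-\log4$. For $k\ge2$ it exceeds $\log(k-1)$, because
$(\Gamma'/\Gamma)(x)>\log(x-\frac12)$ for $x>\frac12$. By Jensen's
inequality, $a_m\ge((m-1)!/4)^{1/m}$. Using $m!\ge(m/e)^m$ we find for
$m\ge3$
$$
c_m\le\sqrt m\,(m!)^{-1/(2m)}(4m)^{1/m}\le\sqrt e\cdot12^{1/3}<4 .
$$

\medskip

2nd Step: Proof of (2).

\smallskip

Let $K\subset Y$ be compact. Apply Lemma \ref{lem-MA} to each $\pi_IK$
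with radius $r(\pi_IK)+\varepsilon$ to get $v_I$, and put
$u:=\sum_Iv_I\circ\pi_I$. The Cauchy--Binet formula gives
$\sum_IJ(\pi_I,S)^2=1$, so $\sum_IJ(\pi_I,S)^{2/m}\ge1$. By
\eqref{amgm}, $\calP_m(D^2u)\ge m$ on $K$. Also $|\nabla
u|\le\sum_I(r(\pi_IK)+\varepsilon)$.

\medskip

3rd Step: Proof of (3).

\smallskip

Let $r>\varrho(E\setminus F)$ be such that $\beta:=\frac12(m/r-h)>0$.
It suffices to show $\mu(E)\ge\beta^2$. Put
$$c:=\exp\big(\beta\max_{x\in E}|x|\big),\qquad a:=c\beta m/r .$$
Take $\psi$ from Lemma \ref{lem-barrier} with this $a$ and with
$\varepsilon=1/c$. Then $K:=\{x\in E:\calF[\psi](x)\le a\}$ is a
compact subset of $E\setminus F$. So there is a smooth convex $u$ with
$u(0)=0$ and $|\nabla u|\le1$, such that $\calP_m(D^2u)\ge m/r$ on $K$.

The function $v:=e^{-\beta u}$ satisfies $1/c\le v\le c$ on $E$, and
$$D^2(-v)=v\,(\beta D^2u-\beta^2\nabla u\otimes\nabla u).$$
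As $2\beta+h=m/r$, it follows that
$$
\calF[-v]-\beta^2v\ge\beta v\,\big(\calP_m(D^2u)-m/r\big).
$$
The right side is non-negative on $K$. By convexity of $u$ it is at
least $-a$ on $E$. On the other hand, $\calF[\psi]\ge0$ on $K$ and
$\calF[\psi]>a$ on $E\setminus K$. Hence $w:=v-\psi$, which is positive
on $E$, satisfies
$$
\calF[-w]\ge\calF[-v]+\calF[\psi]\ge\beta^2v\ge\beta^2w\quad\mbox{on }E.
\qedhere
$$
\end{proof}

\section{The essential spectrum -- criteria and examples}
\label{sec-appl}

We now combine the last two sections and then test the result on
examples.

\subsection{Submanifolds with bounded mean curvature}

Call an open set $\Omega\subset\RR^n$ \textit{$(m,h)$-convex} if every
point of $\partial\Omega$ is a barrier point of $\overline\Omega$. This
holds for $\Omega=\RR^n$. It also holds if $m<n$ and $\partial\Omega$
is of class $C^2$, with principal curvatures
$\kappa_1\le\dots\le\kappa_{n-1}$ (positive for a ball) satisfying
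$\kappa_1+\dots+\kappa_m>h$. In that case $b=d+Ld^2$ is a barrier for
large $L$, where $d$ is the signed distance, negative in $\Omega$.

\begin{theorem}\label{thm-main}
Let $\varphi:M^m\to\RR^n$ be a bounded isometric immersion with
$|\mathbf H|\le h$. Let $\Omega$ be $(m,h)$-convex with
$\varphi(M)\subset\overline\Omega$, and put
$Y:=Z\cap\Omega\subset\lim\varphi\cap\Omega$. Then
$$
\inf\sigma_{ess}(\Ell)\ge\frac14\left(\frac m4
\left(\frac{\omega_m}{\calH^m(Y)}\right)^{1/m}-h\right)_+^2 .
$$
In each of the following cases the spectrum of $\Ell$ is discrete, and
$r_{ess}(P_t)=0$ on $L^p(M)$ for all $t>0$ and $1\le p\le\infty$:
\begin{enumerate}
\item $\calH^m(Y)=0$.
\item $Y$ is purely $m$-unrectifiable and of $\sigma$-finite
$\calH^m$-measure.
\item $|\pi_IY|=0$ for all coordinate projections $\pi_I$.
\end{enumerate}
\end{theorem}

\begin{proof}
The closed set $F:=Z\cap\partial\Omega$ consists of barrier points of
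$Z$, and $Z\setminus F=Y$. Apply Theorem \ref{thm-fk} with $E=Z$, and
then Theorem \ref{thm-persson}. In the three listed cases
$\varrho(Y)=0$, so that $\mu(Z)=\infty$.
\end{proof}

For $h=0$ and $\Omega=\RR^n$ we obtain \eqref{intro-ess}. Case (1)
answers the question from \cite{BJM1} and removes the logarithm for
surfaces. Case (3) applies, for instance, to surfaces in $\RR^3$ whose
limit set lies in the Menger sponge. The sponge has dimension
$\log20/\log3>2$, but its coordinate projections are Sierpi\'nski
carpets and have zero area.

Since $h$ is unrestricted, no curvature condition on the ambient space
is needed either.

\begin{corollary}
Let $\varphi$ be an isometric immersion of $M^m$ into any Riemannian
manifold, with relatively compact image and bounded mean curvature. If
$\calH^m(\lim\varphi)=0$, then $M$ has discrete spectrum.
\end{corollary}

\begin{proof}
By Nash's theorem the ambient manifold has a smooth isometric
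embedding $\iota$ into some $\RR^n$. Its second fundamental form is
bounded on $\overline{\varphi(M)}$, so $\iota\circ\varphi$ has bounded
mean curvature. The limit set of $\iota\circ\varphi$ is the
$\calH^m$-null set $\iota(\lim\varphi)$.
\end{proof}

\subsection{Flat examples in every dimension}

Let $M$ be the universal covering of $\{x\in\RR^m:|x|<1,\
(x_1,x_2)\ne0\}$, and let $\varphi:M\to\RR^m\subset\RR^n$ be the
covering map. Then $Z=\lim\varphi$ is the closed unit ball. As $M$
contains infinitely many disjoint Euclidean balls of radius $1/2$,
$$\frac{m^2}{64}\le\inf\sigma_{ess}(\Ell)\le2m(m+4)\le6m^2 .$$
So \eqref{intro-ess} is optimal up to an absolute factor for all $m$
and $n$.

\subsection{A complete minimal disc with a limit set of finite area}

The preceding examples are incomplete, and they are coverings. We
finish by showing that neither feature is responsible for their
essential spectrum. Let $\Sigma$ be the closed unit disc in
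$\CC\times\{0\}\subset\RR^3$, and let $\lambda_1(\Sigma)$ be its first
Dirichlet eigenvalue.

\begin{theorem}\label{thm-example}
There is a complete bounded minimal immersion $\varphi$ of an open disc
into $\RR^3$ such that
$$
\Sigma\subset Z,\qquad\calH^2(\lim\varphi\setminus\Sigma)=0,\qquad
\inf\sigma_{ess}(\Ell)\le\lambda_1(\Sigma).
$$
It does not factor through a non-trivial Riemannian covering.
\end{theorem}

By a \textit{Jordan domain} we mean a compact subset of $\CC$ bounded
by a smooth Jordan curve. We use a theorem of Alarc\'on, Drinovec
Drnov\v sek, Forstneri\v c and L\'opez \cite[Theorem 1.1]{ADFL}: a
conformal minimal immersion into $\RR^3$ defined near a Jordan domain
$D$ is a uniform limit of continuous maps $D\to\RR^3$ which are
complete conformal minimal immersions on the interior $D^\circ$. The
device of trapping the limit set in thin neighborhoods of successive
boundary curves comes from Mart\'{\i}n and Nadirashvili \cite{MN}.
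Attaching pieces along arcs by Mergelyan approximation is also
standard, see \cite{ADFL}.

\begin{proof}
1st Step: The inductive conditions.

\smallskip

For $c\in\CC$ put $\iota_c(z):=(z-c,0)$, and let $D_0:=\emptyset$. We
construct Jordan domains $D_j$ with $0\in D_1^\circ$ and $D_{j-1}\subset
D_j^\circ$, closed unit discs $Q_j\subset D_j^\circ\setminus D_{j-1}$
with centers $c_j$, bounded connected open sets $W_1\supset
W_2\supset\dots\supset\Sigma$ in $\RR^3$, and conformal minimal
immersions $\varphi_j$ defined near $D_j$. For all $j\le k$ we require:
\begin{itemize}
\item[(i)] $\|\varphi_k-\iota_{c_j}\|_{C^1(Q_j)}<1/j$.
\item[(ii)] In the metric induced by $\varphi_k$, the distance from $0$
to $\partial D_j$ exceeds $j$.
\item[(iii)] $\varphi_k(D_k\setminus D_j^\circ)\subset W_j$.
\end{itemize}
For $k\ge2$ we also require:
\begin{itemize}
\item[(iv)] $|\varphi_k-\varphi_{k-1}|<2^{-k}$ and
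$|d\varphi_k|>(1-2^{-k})|d\varphi_{k-1}|$ on $D_{k-1}$.
\item[(v)] The set $\{y\in\overline{W_k}:\dist(y,\Sigma)>1/k\}$ is
covered by balls whose squared radii have sum less than $1/k$.
\end{itemize}
Start with $D_1=\{|z|\le2\}$, $c_1=0$, $\varphi_1=\iota_0$ and
$W_1=\{|y|<3\}$.

\medskip

2nd Step: From $k$ to $k+1$.

\smallskip

Let $z_0\in D_k$ have maximal real part and put $c_{k+1}:=z_0+2$. The
compact set
$$T:=D_k\cup[z_0,z_0+1]\cup Q_{k+1}$$
is contractible and has connected complement. Define $f:=\varphi_k$ on
$D_k$ and $f:=\iota_{c_{k+1}}$ on $Q_{k+1}$. On these two sets
$\Phi:=f_x-if_y$ is holomorphic, with values in
$$\calN:=\{\xi\in\CC^3\setminus\{0\}:\xi_1^2+\xi_2^2+\xi_3^2=0\}.$$
Since $W_k$ is connected, we can extend $f$ along the segment as a
regular $C^1$ curve in $W_k$, matching $f$ and $f_x$ at both ends.
Along the segment choose a continuous field $\nu\perp f_x$ with
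$|\nu|=|f_x|$ that matches $f_y$ at both ends, and put
$\Phi:=f_x-i\nu$ there. Then $\Phi:T\to\calN$ is continuous, and
$f=f(z_0)+\operatorname{Re}\int_{z_0}\Phi\,dz$ on $T$.

Lift $\Phi$ through the double covering
$$
\CC^2\setminus\{0\}\to\calN,\qquad(a,b)\mapsto(a^2-b^2,\,i(a^2+b^2),\,2ab).
$$
By Mergelyan's theorem the two components of the lift are uniform
limits of polynomials on $T$. Substituting such polynomials and
integrating, we get a conformal minimal immersion $\tilde f$ near $T$.
It is as close to $f$ as we wish, uniformly on $T$ and in $C^1(D_k\cup
Q_{k+1})$. In particular we can arrange $\tilde f(T\setminus
D_k^\circ)\subset W_k$. Choose a Jordan domain $D'$ containing $T$ in
its interior, so close to $T$ that $\tilde f$ is an immersion near $D'$
and $\tilde f(D'\setminus D_k^\circ)\subset W_k$.

Let $\varphi_{k+1}$ be a complete approximation of $\tilde f$ on $D'$
as in \cite{ADFL}. Both maps are harmonic, so uniform closeness on $D'$
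implies $C^1$ closeness on $T$. By completeness there is a Jordan
domain $D_{k+1}\subset(D')^\circ$, containing $T$ in its interior,
whose boundary has distance greater than $k+1$ from $0$. If the
approximations are close enough, then (i), (ii) and (iv) hold for
$k+1$, and (iii) holds for $j\le k$.

Finally, join the smooth curve $\varphi_{k+1}(\partial D_{k+1})\subset
W_k$ to $\Sigma$ by a polygonal path in $W_k$. Let $W_{k+1}$ be the
$\delta$-neighborhood of the union of $\Sigma$ and these two curves.
This gives (iii) for $j=k+1$. The closed $\delta$-neighborhood of the
curves is covered by $O(1/\delta)$ balls of radius $2\delta$. For small
$\delta$ we therefore have (v) and $W_{k+1}\subset W_k$.

\medskip

3rd Step: The limit.

\smallskip

By (iv), the $\varphi_k$ converge locally uniformly, hence locally in
$C^1$, to a conformal minimal immersion $\varphi$ of the simply
connected domain $M:=\bigcup_jD_j$. It is complete by (ii). By (iii),
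$\varphi(M\setminus D_j)\subset\overline{W_j}$. Hence $\varphi$ is
bounded, so $M$ is conformally a disc, and
$\lim\varphi\subset\bigcap_j\overline{W_j}$. Condition (v) now gives
$\calH^2(\lim\varphi\setminus\Sigma)=0$.

The discs $Q_j$ are disjoint, so (i) implies $\Sigma\subset Z$.
Transplant the first Dirichlet eigenfunction of $\Sigma$ to each $Q_j$.
This gives mutually orthogonal functions in the form domain of $\Ell$
whose Rayleigh quotients tend to $\lambda_1(\Sigma)$. Thus
$\inf\sigma_{ess}(\Ell)\le\lambda_1(\Sigma)$.

Suppose that $\varphi$ factors through a non-trivial Riemannian
covering. The deck group acts freely on $M$ by conformal or
anticonformal maps. It is infinite, because a finite group of such maps
of a disc has a fixed point. Hence $\varphi(M)\subset\lim\varphi$. The
open set $\varphi^{-1}(\RR^3\setminus\Sigma)$ then has an image of zero
area, so it is empty. Thus $\varphi$ is a local isometry from a
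complete surface to a plane. Such a map is surjective, which
contradicts boundedness.
\end{proof}

\end{document}
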